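# Classifying images under all smooth deformations: polynomial-size deep networks and a sharp barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Chen, Langer and Schmidt-Hieber, the $d\times d$ images of a class are deformations of one template. For the infinite-dimensional class of all $C^s$-bounded diffeomorphisms, the known size and sample bounds for convolutional classifiers are exponential. We prove that for piecewise constant templates, a max-pooling network of logarithmic depth and polynomial size classifies without error. It is built in polynomial time from one example per class. For Lipschitz templates whose orbits are $\varepsilon$ apart, size $\mathrm{poly}(d)\exp(O(\varepsilon^{-2/(2s+1)}))$ suffices, down to the identifiability limit $\varepsilon\asymp 1/d$. The exponent $2/(2s+1)$ is optimal among all algorithms, unless 3SAT can be solved in time $\exp(O(n^c))$ for some $c<1$.

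## 1. Model and results

Chen, Langer and Schmidt-Hieber [1] introduced their model to explain why convolutional networks (CNNs) escape the curse of dimensionality. Their bounds are polynomial when the deformations have a fixed number of parameters. In handwriting or anatomy, the natural deformations are arbitrary smooth diffeomorphisms. We determine the cost of classification in that case.

### 1.1 The model

Let $\Omega=[0,1]^2$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$. An *image* is a function that vanishes outside $\Omega$ and is constant on each pixel of side $1/d$, where $d\ge2$. The operator $P$ averages over pixels.

**Deformations.** Fix an integer $s\ge2$. For $L>1$, let $\mathcal D(L)$ consist of all $C^s$ diffeomorphisms $B$ of $\mathbb R^2$ that equal the identity outside $\Omega$ and satisfy
$$|\partial^\alpha B|\le L\quad(1\le|\alpha|\le s),\qquad \det\nabla B\ge 1/L .$$
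Here $|\alpha|$ is the order of the multi-index. Deformations act by $B\cdot f=f\circ B^{-1}$. The inverse $B^{-1}$ is $2L^2$-Lipschitz. By the chain rule there is $L^+$ such that $BB'$, $BB'^{-1}$ and $B^{-1}B'$ lie in $\mathcal D(L^+)$ whenever $B,B'\in\mathcal D(L)$.

**Templates.** For $0\le\lambda\le K$, the class $\mathcal F(K,\lambda)$ consists of the functions $f:\mathbb R^2\to[0,1]$ that vanish outside $\Omega$ and are locally $\lambda$-Lipschitz off a closed *edge set* $E\subset\Omega$. We require that, for $0<\tau\le a$, the part of $E$ in any square of side $a$ can be covered by $Ka/\tau$ squares of side $\tau$. Finite unions of Lipschitz graphs qualify. The case $\lambda=0$ gives piecewise constant templates, such as characters and silhouettes.

Put $\omega=1/d$ when the templates have no edges, and $\omega=d^{-1/2}$ otherwise. Only $O(d)$ pixels meet $E$, so $\|Pf-f\|\le C\omega$. If $B\in\mathcal D(L)$, then $B\cdot f\in\mathcal F(K',2L^2\lambda)$ with $K'=K'(K,L)$.

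**Data.** A *legal image* of $f$ is an image $X$ with
$$\|X-P(B\cdot f)\|_\infty\le 1/d\quad\text{for some }B\in\mathcal D(L).$$
Images of class $k\in\{0,1\}$ are legal images of $f_k$, with an arbitrary distribution. This is the model of [1], with edges allowed, grey levels known to accuracy $1/d$, and the brightness factor omitted. Define
$$\operatorname{sep}_L(f_0,f_1)=\inf_{B,B'\in\mathcal D(L)}\|B\cdot f_0-B'\cdot f_1\|,\qquad \operatorname{dist}_L(X,\theta)=\inf_{B\in\mathcal D(L)}\|X-B\cdot\theta\|.$$

**Networks.** The first layer of a *pooling network* consists of affine filters, each reading $O(1)$ neighbouring pixels. Every later unit is the sum of two earlier units or the maximum of several. The size is the number of connections. Evaluating the network at every shift of the input gives a CNN with channel max-pooling and the same weights.

### 1.2 Previous results

For Lipschitz templates, [1, Theorem 3.1] classifies at separation $\varepsilon\gtrsim1/d$ by exhaustive search over a net of deformations, and [1, Theorem 3.8] identifies $1/d$ as the resolution limit. The CNNs of [1, Theorems 4.1 and 4.4] need $\varepsilon\gtrsim d^{-1/2}$ and an exact empirical risk minimizer. They use one filter for each point of an $O(\varepsilon^2)$-net of deformations, and their risk bounds need more samples than filters. For $\mathcal D(L)$, these two nets have at least $\exp(cd^{2/s})$ and $\exp(c\varepsilon^{-4/s})$ points [2].

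The invariant CNNs of [3] treat finite groups, with size governed by covering numbers. The dimension-free rates in [4] assume a hierarchical form for the class probability. Scattering and related networks are stable under diffeomorphisms [5, 6], but stability does not guarantee that different orbits are distinguished.

Special matching energies on contours and triangulated polygons can be minimized in polynomial time [7]. Exact discrete elastic image matching is NP-complete [8]. That result does not address smooth deformations or the classification of separated classes.

### 1.3 New results

Fix $s$, $K$ and any $1<L<L'$. The constants $C,c>0$ may depend on these.

**Theorem 1 (global registration).** Let $f\in\mathcal F(K,\lambda)$, let $\theta$ be an image with $\|\theta-Pf\|_\infty\le1/d$, and let $\varepsilon\ge C\omega$. There is a pooling network $S_\theta$ of depth $O(\log d)$ and size at most
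$$Z=d^C\exp\!\big(C(\lambda/\varepsilon)^{2/(2s+1)}\big)$$
such that every image $X$ satisfies
$$\operatorname{dist}_{L'}(X,\theta)\le\big(\|X\|^2-S_\theta(X)\big)^{1/2}\le\operatorname{dist}_L(X,\theta)+\varepsilon. \tag{1}$$
The network is computed from $(\theta,\lambda,\varepsilon)$ in time $Z^{O(1)}$, with weights accurate to any fixed inverse power of $d$.

**Theorem 2 (classification).** Let $f_0,f_1\in\mathcal F(K,\lambda)$ and $\operatorname{sep}_{L'}(f_0,f_1)\ge\varepsilon\ge C\omega$.

1. If $\|\theta_k-Pf_k\|_\infty\le1/d$, the classifier $\arg\max_kS_{\theta_k}(X)$, built with accuracy $\varepsilon/8$, is correct on every legal image. It is also correct on every image within $L^2$-distance $\varepsilon/4$ of $\mathcal D(L)\cdot f_k$.
2. There is $L^*=L^*(s,L)$ such that, if $L'\ge L^*$, an error-free classifier can be built in time $Z^{O(1)}$ from any one legal image of each class. With $n$ i.i.d. samples its expected error is at most $1/n$.
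3. For every $L'>L$, empirical risk minimization over a finite family of these classifiers has expected error $O(d^2\log d/n)$.

For piecewise constant templates, $Z=d^C$. For Lipschitz templates with $s=2$, the exponent of $1/\varepsilon$ drops from $2$ to $2/5$, and the networks reach the optimal separation $1/d$.

Depth is necessary for Theorem 1.

**Proposition 3.** Let $f$ be the indicator of $[\frac14,\frac34]^2$, let $\theta=Pf$, and let $\varepsilon=O(d^{-1/2})$. For large $d$, a single maximum of affine filters that satisfies (1) needs $\exp(cd^{1/s})$ filters.

For the lower bounds, a *task* is a pair of $K_0$-Lipschitz templates with $\operatorname{sep}_{L'}(f_0,f_1)\ge(\log d)/d$. Here $K_0$ is a sufficiently large absolute constant. Theorem 2 solves every task in time $\exp(O(d^{2/(2s+1)}))$.

**Theorem 4 (optimality).** Fix $s\ge2$, any $1<L<L'$, and $0<\kappa_0<2/(2s+1)$.

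- **(a)** Suppose an algorithm, given the templates of any task, classifies every legal image in time $\exp(O(d^{\kappa_0}))$. Then 3SAT instances of size $n$ can be solved in time $\exp(O(n^c))$ for some $c<1$.
- **(b)** Suppose a learner with this running time, given the templates and access to labelled samples, has expected error at most $0.49$ for every task and every distribution of legal images. Then Learning with Errors in dimension $n$, with the parameters of §5.3, can be solved in time $\exp(O(n^c))$ for some $c<1$.
- **(c)** Suppose every task has a Boolean circuit of size $d^{O(1)}$ that classifies its legal images, given to $O(\log d)$ bits per pixel. Then $\mathrm{NP}\cap\mathrm{coNP}\subset\mathrm{P/poly}$.

The conclusion of (a) contradicts the Satisfiability Hypothesis of Stearns and Hunt [9], also called Weak ETH. This hypothesis is unaffected by the recently announced refutations of ETH [10]. Parts (a) and (b) cover every architecture and training method. Part (c) concerns the mere existence of small finite-precision networks. Thus, under these hypotheses, the curse of dimensionality is statistically absent but computationally unavoidable for shaded templates.

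**Scope.** The upper bounds need separation under a larger class $\mathcal D(L')$, and their constants are large. The lower bounds hold however large $L'$ is. They are conditional and use the tolerance $1/d$ on grey levels. Our networks are constructed explicitly, and we make no claim about gradient descent.

## 2. Searching all diffeomorphisms with a pooling network

We approximate a deformation with an accuracy that varies across the image. The network will be exponential only in the information needed to describe the deformation along one cut. The ingredients are Whitney decompositions [11], the counting argument of [2], and dynamic programming over separators [12], written as a network as in [13].

A *dissection* splits $\Omega$ recursively into pixels. Each rectangle is cut along a pixel boundary that crosses the middle third of its longer side. Rectangles of generation $j$ have area at most $(2/3)^j$. There are $O(\log d)$ generations and fewer than $2d^2$ rectangles.

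**Proposition 5.** Let $\rho:\mathbb R^2\to[1/d,1]$ be 1-Lipschitz. Suppose that $\int_\sigma 1/\rho\le W$ for every cut $\sigma$ of a dissection. For each sufficiently small fixed $\gamma>0$ there is a finite set $\mathcal V\subset\mathcal D(L')$ with the following properties.

1. Every $B\in\mathcal D(L)$ has some $V\in\mathcal V$ with $|V-B|\le\gamma\rho^s$ everywhere.
2. For every image $\theta$, the function $S(X)=\|X\|^2-\min_{V\in\mathcal V}\|X-V\cdot\theta\|^2$ is a pooling network of depth $O(\log d)$ and size $d^Ce^{CW}$.

*Proof.* **Patches.** Subdivide $\Omega$ dyadically. Stop at a square $Q$, with centre $x_Q$ and side $\ell_Q$, as soon as $\ell_Q\le\rho(x_Q)/8$. Its *patch* is $U_Q=x_Q+\ell_Q[-1,1]^2$. The parent of $Q$ did not stop, so
$$7\ell_Q\le\rho\le18\ell_Q\quad\text{on }U_Q.$$
Intersecting patches therefore have comparable sizes. Comparing areas shows that the square of radius $\rho(x)/2$ about any $x$ meets $O(1)$ patches. In particular, each pixel meets $O(1)$ patches. Splitting a cut into arcs with $\int1/\rho\le1/10$ shows that it meets $O(1+W)$ patches.

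Take rescaled copies of one nonnegative piecewise polynomial $C^s$ bump, equal to 1 on $Q$ and supported in $U_Q$. Dividing by their sum gives a partition of unity $(\varphi_Q)$ near $\Omega$, with $|\partial^\alpha\varphi_Q|\le C\ell_Q^{-|\alpha|}$ on $\Omega$ for $|\alpha|\le s$.

**Labels.** We give each $Q$ a set of $C^s$ maps $U_Q\to\mathbb R^2$, called labels, which equal the identity outside $\Omega$ and have these properties.

- **(L1)** The derivatives of order $s$ of each label are bounded by $L+\gamma$. Each $B\in\mathcal D(L)$ has a label $B_Q$ with $|\partial^\alpha(B_Q-B)|\le\gamma\ell_Q^{s-|\alpha|}$ on $U_Q$ for $|\alpha|<s$.
- **(L2)** There are at most $d^C$ labels. Only $O(1)$ remain if, at one point of $U_Q$, each derivative of order $|\alpha|<s$ is prescribed to within $O(\ell_Q^{s-|\alpha|})$.

Write $x=x_Q+\ell_Q\eta$. If $Q$ does not touch $\partial\Omega$, Taylor's formula gives $B(x)=\ell_Q^s(T(\eta)+g(\eta))$. Here $T$ is a polynomial of degree less than $s$ with coefficients at most $L\ell_Q^{-s}$, and the derivatives of $g$ of order less than $s$ vanish at $0$. If $Q$ touches $\partial\Omega$, write instead $B(x)=x+\ell_Q^sg(\eta)$, where $g$ vanishes outside the rescaled copy of $\Omega$. There are eight such boundary configurations.

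In each case the derivatives of $g$ of order $s$ are bounded by $L$. So $g$ lies in a bounded subset of $C^s([-1,1]^2)$ that is independent of $d$ and $\ell_Q$. By Arzelà–Ascoli, this set has a finite $\gamma/3$-net in $C^{s-1}$.

Perturb the net points by at most $\gamma/3$ in $C^s$ to make them splines with rational data. The support condition is preserved by first shifting slightly inward and mollifying. Round the coefficients of $T$ to a grid of mesh $c\gamma$. The resulting labels satisfy (L1). They satisfy (L2) because, for each of the finitely many $g$, the prescribed derivatives confine $T$ to a set of bounded diameter.

**Gluing.** A labelling $(B_Q)$ defines the $C^s$ map $V=\sum_Q\varphi_QB_Q$, extended by the identity outside $\Omega$. Call the labelling *admissible at* $x\in\Omega$ if both of the following hold:

- $V$ satisfies at $x$ the inequalities defining $\mathcal D(L')$;
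- whenever $x\in U_Q\cap U_{Q'}$,
$$|\partial^\alpha(B_Q-B_{Q'})(x)|\le\ell_Q^{s-|\alpha|}+\ell_{Q'}^{s-|\alpha|}\qquad(|\alpha|<s). \tag{2}$$

These conditions involve only the patches containing $x$. Let $\mathcal V$ be the set of maps from labellings that are admissible on all of $\Omega$. Each such map is a proper local diffeomorphism of $\mathbb R^2$, hence a diffeomorphism. Thus $\mathcal V\subset\mathcal D(L')$.

Given $B\in\mathcal D(L)$, choose labels by (L1). Then (2) holds and $|V-B|\le\gamma\rho^s$. Since $\sum_Q\partial^\beta\varphi_Q=0$ for $\beta\ne0$,
$$\partial^\alpha V=\sum_Q\varphi_Q\,\partial^\alpha B_Q+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\sum_Q\partial^\beta\varphi_Q\,\partial^{\alpha-\beta}(B_Q-B).$$
The last term is $O(\gamma)$ for $|\alpha|\le s$, with a constant depending only on $s$. Hence $|\partial^\alpha V|\le L+O(\gamma)$ for $1\le|\alpha|\le s$. Also $\nabla V=\nabla B+O(\gamma)$, because $s\ge2$. For small $\gamma$ the labelling is admissible, which proves assertion 1.

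**The network.** Changing variables gives
$$S(X)=\max_{V\in\mathcal V}J_\Omega,\qquad J_R=\int_R\big(2X(V(x))\theta(x)-\theta(x)^2\big)\det\nabla V(x)\,dx .$$
For a closed rectangle $R$, the quantity $J_R$ depends only on the labels of patches meeting $R$.

The *boundary patches* of $R$ are those meeting a side of $R$ that is not contained in $\partial\Omega$. A *state* of $R$ is a labelling of its boundary patches that extends to a labelling admissible on $R$. For a state $b$, let $S_{R,b}$ be the maximum of $J_R$ over these extensions. The root has one state, and its value is $S$.

Each of the at most four relevant sides lies in a cut. It is covered by $O(1+W)$ patches, whose intersection graph along the side is connected. Label them along a spanning tree. By (2) and (L2), there are $d^C$ choices for the first label and $O(1)$ for each later one. So $R$ has at most $d^Ce^{CW}$ states.

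Suppose $R$ is cut into $R_1$ and $R_2$. A patch that meets both meets the cut, so it is a boundary patch of both. Every boundary patch of $R$ is a boundary patch of $R_1$ or $R_2$. Therefore
$$S_{R,b}=\max_{(b_1,b_2)}\big(S_{R_1,b_1}+S_{R_2,b_2}\big),$$
where the pairs agree on common patches and restrict to $b$.

If $R$ is a pixel, $S_{R,b}$ is a maximum of at most $d^C$ affine functions of $X$. Each reads only the $O(1)$ pixels meeting $V(R)$. This proves assertion 2. ∎

The construction is effective. Admissibility on a pixel is a real semialgebraic statement of bounded complexity with rational coefficients, so it is decidable in polynomial time. The filter weights are approximated by Riemann sums, and the states are enumerated from the leaves upward.

## 3. Proofs of the upper bounds and of Proposition 3

### Proof of Theorem 1

We choose a scale $\rho$ that is small near edges and, away from edges, large near the long cuts.

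**The scale for edges.** Call a pair of pixel centres $p,p'$ *violating* if $|\theta(p)-\theta(p')|>\lambda|p-p'|+2/d$. Pixels outside $\Omega$ are included. Put
$$r(x)=\inf_{(p,p')\text{ violating}}\max(|x-p|,|x-p'|),\qquad \rho_1=\min\big(1,\max(1/d,r)\big).$$
The function $\rho_1$ is 1-Lipschitz and computable from $\theta$. Two pixels inside an open square that misses $E$ cannot be violating. Hence
$$r(x)\ge\operatorname{dist}(x,E)-\tfrac1{2d}. \tag{3}$$

Let $R$ be a rectangle of pixels with longer side $a\ge2/d$. By (3) and the covering property of $E$, the set $\{x\in R:\rho_1(x)\le\tau\}$ has area at most $Ca\tau$ for $\tau\ge1/d$. (For $\tau\ge a/4$ this is trivial.) Summing over dyadic $\tau$ gives $\int_R1/\rho_1\le Ca\log d$.

There are at least $ad/6$ permitted cuts of $R$. Since $\rho_1$ changes by at most a factor of 2 across a pixel, their line integrals of $1/\rho_1$ sum to at most $2d\int_R1/\rho_1$. So some permitted cut satisfies
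$$\int_\sigma1/\rho_1\le C\log d.$$
Build the dissection from such cuts.

**The scale for shading.** For $m\ge1$, with $|\sigma|$ denoting length, put
$$\rho_2(x)=\max\Big(\frac1d,\ \max_\sigma\Big(\frac{|\sigma|}m-\operatorname{dist}(x,\sigma)\Big)\Big),\qquad\rho=\min(\rho_1,\rho_2).$$
Every cut has $\int_\sigma1/\rho_2\le m$. Thus Proposition 5 applies with $W=C\log d+m$.

The cut $\sigma$ of a rectangle $R$ satisfies $|\sigma|^2\le\operatorname{area}(R)$. Therefore $\sum_\sigma|\sigma|^{2s+2}\le\sum_j(2/3)^{js}\le3$. The $|\sigma|/m$-neighbourhood of $\sigma$ has area at most $6|\sigma|^2/m$, so
$$\int_\Omega\rho^{2s}\le d^{-2s}+\sum_\sigma\frac{6|\sigma|^2}m\Big(\frac{|\sigma|}m\Big)^{2s}\le d^{-2s}+18\,m^{-2s-1}. \tag{4}$$

**The error.** Take $\gamma\le1/(4L^2)$, and let $S_\theta$ be the network of Proposition 5. The first inequality in (1) holds because $\mathcal V\subset\mathcal D(L')$.

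For the second, let $V$ approximate $B\in\mathcal D(L)$, and put $x'=B^{-1}(V(x))$. Then $|x'-x|\le\rho(x)^s/2$. If $r(x)>1/d$, the centres of the pixels containing $x$ and $x'$ are both at distance less than $r(x)$ from $x$. They are not violating, so
$$|\theta(x)-\theta(x')|\le\lambda\rho(x)^s+C/d.$$
By (3), the remaining points have area $O(1/d)$, and there are none if $E$ is empty. Using (4),
$$\|V\cdot\theta-B\cdot\theta\|^2=\int_\Omega|\theta(x)-\theta(x')|^2\det\nabla V\,dx\le C\big(\lambda^2m^{-2s-1}+\omega^2\big).$$
This is at most $\varepsilon^2$ for $m=1+\lceil C(\lambda/\varepsilon)^{2/(2s+1)}\rceil$. ∎

### Proof of Theorem 2

**Part 1.** For $B\in\mathcal D(L')$ we have $\|B\cdot\theta_k-B\cdot f_k\|\le C\omega$. Let $X$ be within $\varepsilon/4$ of $\mathcal D(L)\cdot f_k$, as every legal image of $f_k$ is. The middle term of (1) is at most $3\varepsilon/8+C\omega$ for $\theta_k$. It is at least $3\varepsilon/4-C\omega$ for $\theta_{1-k}$. When $\varepsilon/\omega$ is large enough, $S_{\theta_k}(X)>S_{\theta_{1-k}}(X)$.

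**Part 2.** Let $\theta_k$ be the training image of class $k$, with deformation $B_k$, and put $g_k=B_k\cdot f_k$. Then $\mathcal D(L)\cdot f_k\subset\mathcal D(L^+)\cdot g_k$. With $L^*=(L^++1)^+$ we have
$$\operatorname{sep}_{L^++1}(g_0,g_1)\ge\operatorname{sep}_{L^*}(f_0,f_1)\ge\varepsilon.$$
Apply Part 1 to $g_0,g_1$ with parameters $L^+$ and $L^++1$.

An error is then possible only if the test class is absent from the sample. If class 1 has probability $p$, this event has probability $p(1-p)^n+(1-p)p^n\le1/n$.

**Part 3.** Use all pairs of images with values in $\{0,1/d,\dots,1\}$ that satisfy the hypothesis of Theorem 1 for some template. This gives $M\le(d+1)^{2d^2}$ classifiers, one of which is perfect. The probability that some classifier with error greater than $t$ fits the sample is at most $Me^{-nt}$. Integration bounds the expected error by $(1+\log M)/n$. ∎

### Proof of Proposition 3

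On the top side of the square, place $m$ disjoint smooth bumps of width $\asymp1/m$ and height $cm^{-s}$. Each may be present or absent. All resulting shapes lie in $\mathcal D(L)\cdot f$. By the Varshamov–Gilbert bound, $e^{cm}$ of them have pairwise squared distances at least $cm^{-s}$. Their pixel images $X$ are within $Cd^{-1/2}$ of them and satisfy $\|X\|^2-S(X)\le C/d$.

Suppose one affine filter attains the maximum at two of these images, $X$ and $X'$. For $Y=(X+X')/2$,
$$\|Y\|^2\ge S(Y)\ge\tfrac12\big(S(X)+S(X')\big).$$
The parallelogram law gives $\|X-X'\|^2\le C/d$. This is impossible when $m$ is a small multiple of $d^{1/s}$. ∎

## 4. Writing linear systems into images

A periodic texture reveals a displacement only modulo its period. We use the hidden integer parts as the unknowns of a linear system.

A *local system* of type $(b,p,\Delta)$ is an integer matrix $H$ whose unknowns and equations are placed in a $b\times b$ array of boxes, subject to these conditions:

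- Each box holds at most $p$ unknowns and $p$ equations.
- Each equation uses unknowns only from its own and adjacent boxes. The absolute values of its coefficients sum to at most 6.
- Each unknown occurs in at most $\Delta$ equations.

**Proposition 6.** There are an integer $C_1$ and constants $C,c>0$, depending only on $s,L,L'$, with the following property. Let $H$ be a local system with $N=9bp$ sufficiently large. To each right-hand side $y$ with entries in $\{-1,0,1\}$ one can assign a $K_0$-Lipschitz template $f_y$, computable in polynomial time, such that:

1. If $y'-y=Hz$ for an integer vector with $|z|\le1$, then $\|B\cdot f_y-f_{y'}\|_\infty\le CN^{1-2s}$ for some $B\in\mathcal D(L)$.
2. Let $1\le t\le N$. Suppose that $\|a\,B\cdot f_y-B'\cdot f_{y'}\|<c\sqrt t\,N^{-s-1}$ for some $a\in\mathbb R$ and $B,B'\in\mathcal D(L')$. Then some integer vector with $|z|\le C_1$ violates fewer than $(\Delta+1)t$ equations of $Hz=y'-y$.

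The factor $a$ shows that the hard templates stay separated under changes of brightness.

### 4.1 A grid system

We first lay out $H$ with crossing wires, in the spirit of [14]. Each node $v\in\{1,\dots,N\}^2$ carries a vector $w_v\in\mathbb Z^2$. A *link* between adjacent nodes requires $\xi\cdot w_v=\xi\cdot w_{v'}$ for a specified $\xi$. A *pin* prescribes one coordinate of $w_v$.

Give each column of boxes $4p$ vertical tracks in even grid columns. Give each row of boxes $4p$ horizontal tracks. An unknown occupies a vertical segment through its own and the adjacent rows of boxes. An equation occupies a horizontal segment through its own and the adjacent columns of boxes, with ends in odd grid columns.

Reuse a track only every fourth box. Then parallel segments are disjoint, and each equation crosses the segments of all its unknowns. Impose the following constraints.

- Along an unknown's segment, use links with $\xi=(0,1)$.
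- Along an equation's segment, pin the second coordinate to 0 in odd columns.
- Moving right along that segment, link an odd column to the next with $\xi=(1,0)$. Link an even column to the next with $\xi=(1,j)$, where $j$ is the coefficient of the unknown crossing there, or 0 if there is none.
- Pin the first coordinate to 0 at the left end, and to the equation's right-hand side at the right end.

The second coordinate carries the unknown, and the first accumulates the equation's sum. A solution with $|z|\le1$ therefore gives a grid solution with $|w_v|\le6$.

Conversely, suppose that $|w_v|\le C_1$ and that all constraints not involving a set of fewer than $t$ nodes hold. Read $z$ from the intact vertical segments, and set the other unknowns to 0. Each exceptional node spoils at most $\Delta+1$ equations.

### 4.2 The templates

Put $h=1/(2N+4)$ and $\delta=c_0h^s$, where $c_0=c_0(s)$ is small. In the coordinates $\eta=x/h$, the square $[0,\frac12]^2$ consists of the cells $v+[0,1]^2$ with $v\in\{0,\dots,N+1\}^2$. Node $v$ sits at the centre of its cell. The *tubes* are the points within $1/8$ of a horizontal or vertical line through cell centres.

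Fix a smooth function $0\le G\le1$ supported in $(0,\frac14)^2$. Choose it equal to $1$, $\eta_1$ and $\eta_2$ on the $\beta$-neighbourhoods of three small squares $A_0$, $A_1$ and $A_2$, respectively, for some $\beta>0$. We call its translates *anchors*. They lie at distance at least $1/8$ from the tubes.

For a node, let $\chi\ge0$ be a fixed smooth bump equal to 1 on the square of radius $1/16$ about it and supported in the square of radius $1/8$. For a link, use the convex hulls of the corresponding pairs of squares. We use the following *waves* $(\chi,\xi,\phi)$, where $e_1,e_2$ are the coordinate vectors:

| Location | Frequency $\xi$ | Phase $\phi$ |
|---|---|---|
| each node (two waves) | $e_1$ and $e_2$ | $0$ |
| each link | the link's $\xi$ | $0$ |
| each pin of coordinate $i$ to value $o$ | $e_i/J$ | $o/J$ |

Here $J=C_1+3$. The constant $C_1$ is determined below, independently of $J$. With the pin values given by $y$, set
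$$f_y(x)=F(x)+h\sum_vG(\eta-v)+\delta\sum_{\text{waves}}\chi(\eta)\Big(1+\cos2\pi\big(\xi\cdot x/\delta+\phi\big)\Big).$$
The function $F$ is a fixed tent of height 1 in $[\frac34,1]^2$. It only ensures that $\|f_y\|\asymp1$. The frequencies and the overlaps of the supports are bounded, so $f_y$ has an absolute Lipschitz constant.

### 4.3 Proof of assertion 1

Let $(w_v)$ be the grid solution with right-hand side $y'-y$, extended by zero. Choose a smooth $\psi\ge0$ that equals 1 on $[-\frac14,\frac14]$, is supported in $[-\frac34,\frac34]$, and has integer translates summing to 1. Interpolate the $w_v$ using copies of $\psi\otimes\psi$ centred at the nodes. Multiply by a periodic cutoff that is 1 on the tubes and 0 on the anchors.

The resulting field $w(\eta)$ has bounded derivatives. It equals $w_v$ on the support of a node's bump. On the support of a link's bump it is a convex combination of the two end values.

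Put $A(x)=x+\delta w(x/h)$. Then $\nabla A=I+O(h)$, and the derivatives of orders 2 to $s$ are $O(c_0)$. For small $c_0$ and large $N$, the map $B=A^{-1}$ lies in $\mathcal D(L)$.

Composition with $A$ leaves the tent and the anchors unchanged. It adds $\xi\cdot w$ to each phase. On the support of a node or link wave this is an integer. On the support of a pin wave it is exactly the phase difference between $f_{y'}$ and $f_y$.

The only remaining change is that each $\chi(\eta)$ becomes $\chi(\eta+\delta w/h)$. Hence
$$\|f_y\circ A-f_{y'}\|_\infty\le C\delta^2/h\le CN^{1-2s}.$$

### 4.4 Proof of assertion 2

Write $B^{-1}B'=\mathrm{id}+u$. The derivatives of $u$ of order $s$ are bounded in terms of $s$ and $L'$. Put
$$\mathcal R=a\,f_y\circ(\mathrm{id}+u)-f_{y'},$$
and let $\epsilon_v$ be the root mean square of $\mathcal R$ on cell $v$. Let $\kappa\le1$ be a small constant chosen below. If $c$ is small enough, a change of variables gives
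$$\sum_v\epsilon_v^2<\kappa t\delta^2.$$
In particular, $\epsilon_v=O(h^{s-1/2})=o(h)$ for every $v$. All $o(\cdot)$ terms are uniform as $N\to\infty$.

**Step 1: the anchors bound the displacement.** Suppose that $|u|\le\beta h$ on cell $v$. On its copy of $A_0$, we have $\mathcal R=(a-1)h$. Thus $|a-1|h\le C\epsilon_v$ and $a=1+o(1)$. On its copy of $A_i$, for $i=1,2$,
$$\mathcal R=(a-1)(x_i-hv_i)+au_i.$$
So $u_i$ has root mean square at most $C\epsilon_v$ there.

On the $3\times3$ block of cells around $v$, the function $u_i$ differs from a Taylor polynomial of degree less than $s$ by $O(h^s)$. Their gradients differ by $O(h^{s-1})$. Equivalence of norms on these polynomials gives
$$|u|+h|\nabla u|\le C(\epsilon_v+h^s)\quad\text{on the block}. \tag{5}$$

The right side is $o(h)$, so the assumption $|u|\le\beta h$ passes to adjacent cells. It holds in the corner cell because $u$ and its derivatives vanish at the origin. Therefore (5) holds for every cell.

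Call a cell *good* if $\epsilon_v^2\le\kappa\delta^2$. Fewer than $t$ cells are not good. On a good cell, (5) shows that $w(\eta)=u(h\eta)/\delta$ satisfies
$$|w|+|\nabla w|\le C_1-1$$
for an integer $C_1=C_1(s,L')$. This defines $C_1$.

**Step 2: the waves enforce the constraints.** Since $u=o(h)$, points of the tubes are not moved onto anchors. On the tubes of a good cell,
$$\frac{\mathcal R}\delta=\sum_{\text{waves}}\chi\Big[\cos2\pi\Big(\frac h\delta\,\xi\cdot\eta+\phi+\xi\cdot w\Big)-\cos2\pi\Big(\frac h\delta\,\xi\cdot\eta+\phi'\Big)\Big]+o(1),$$
where $\phi'$ denotes the phase in $f_{y'}$.

Within a cell, waves of equal frequency have equal phases, so their nonnegative amplitudes add. No two frequencies are opposite. Square the sum and integrate over a rectangle. The cross terms between different frequencies are $o(1)$ by integration by parts, because $h/\delta\to\infty$ while $\chi$ and $w$ have bounded gradients. The same holds for the doubled frequencies.

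Consequently, for each wave, the rectangle $R$ in this cell on which we set $\chi=1$ satisfies
$$2\int_R\sin^2\pi(\xi\cdot w+\phi-\phi')\,d\eta\le\kappa+o(1).$$
The integrand has a bounded Lipschitz constant. For $\kappa$ small enough, $\xi\cdot w+\phi-\phi'$ is therefore within $\tau=1/(100J)$ of an integer throughout $R$.

The node waves now show that $w$, at the centre of a good cell, is within $\tau$ of an integer vector $w_v$ with $|w_v|\le C_1$. Set $w_v=0$ at the other nodes.

For a link between good nodes, continuity shows that $\xi\cdot w$ stays near one integer along the whole link. Hence $\xi\cdot w_v=\xi\cdot w_{v'}$.

For a pin at a good node, let $o$ be its value for the right-hand side $y'-y$. Then $((w_v)_i-o)/J$ is within $2\tau$ of an integer, so $J$ divides $(w_v)_i-o$. This difference has absolute value at most $C_1+2<J$, so it vanishes.

Section 4.1 now supplies $z$. ∎

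## 5. Proof of Theorem 4

In each reduction we will have $N^{0.9}\le t\le N$. Put
$$d=\lceil N^{s+1}t^{-1/2}\log^2N\rceil,$$
and let $X_y$ be $Pf_y$ computed to accuracy $1/(2d)$. Since $s\ge2$, we have $N^{1-2s}=o(1/d)$. For large $N$, Proposition 6 gives two facts.

- **(A)** If $Hz=y'-y$ has an integer solution with $|z|\le1$, then $X_{y'}$ is a legal image of $f_y$.
- **(B)** If every integer vector with $|z|\le C_1$ violates at least $(\Delta+1)t$ equations of $Hz=y'-y$, then $(f_y,f_{y'})$ is a task.

If $N$ and $t$ are both $n^{1+o(1)}$, then $d=n^{s+1/2+o(1)}$. In that case $d^{\kappa_0}=O(n^c)$ for some $c<1$. We always stop the assumed algorithm when its time bound expires.

### 5.1 Signed labels

We use a device from lattice hardness proofs [15]. A *block* is a vector $\mu\in\mathbb Z^\Sigma$ of unknowns, indexed by an alphabet of constant size. For every choice of signs, add an unknown equal to $\sum_a\pm\mu(a)$. If these equations hold and all unknowns are bounded by $C_1$, then $\sum_a|\mu(a)|\le C_1$. In particular, $\mu$ has at most $C_1$ atoms.

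Every long sum below is a signed sum of entries of one block. Break it into three-term equations by adding unknowns for the partial sums. If each block is a unit point mass, all unknowns lie in $\{-1,0,1\}$.

### 5.2 Proof of (a)

We use the following theorem [16, Theorem 1.2]. For every $\zeta>0$, a polynomial-time procedure maps a 3SAT formula of size $n$ to a label cover instance of size $n(\log n)^{O(1)}$ with constant alphabets. Such an instance is a bipartite graph in which each edge prescribes the right label as a function of the left label. If the formula is satisfiable, some labelling satisfies all edges. Otherwise, every labelling satisfies at most a fraction $\zeta$.

Take $\zeta=1/(3C_1^2)$. By taking disjoint copies, assume that the number $m$ of edges is between $n$ and $n^{1+o(1)}$. Create a block for each endpoint of each edge, and impose these equations:

- Each block has total mass 1.
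- On each edge, the right block is the push-forward of the left block.
- Blocks belonging to the same vertex are equated along a bounded-degree graph of edge expansion at least 1, as in [17].

The system has size $O(m)$ and $\Delta=O(1)$. A satisfiable formula gives a solution with $|z|\le1$.

Conversely, suppose that $|z|\le C_1$ and that at most $m/10$ equations fail. For each vertex $v$, let $\mu_v$ be the most frequent vector among its blocks. By expansion, at most $m/5$ blocks differ from their $\mu_v$. So at least half of the edges $uv$ carry $\mu_u$ and $\mu_v$ and satisfy all their own equations.

On such an edge, both supports are nonempty and have size at most $C_1$. Some atom of $\mu_u$ projects to an atom of $\mu_v$. Choosing labels uniformly from the supports satisfies an expected fraction at least $1/(2C_1^2)>\zeta$ of the edges. Hence the formula is satisfiable.

Now take two formulas $\Phi_0,\Phi_1$ of size at most $n$, with systems $(H_0,y_0)$ and $(H_1,y_1)$. Place $H=H_0\oplus H_1$ in a single box. Take $t=\lfloor n/(10(\Delta+1))\rfloor$, and use the templates $f_{(-y_0,0)}$ and $f_{(0,-y_1)}$.

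Suppose exactly one formula, $\Phi_k$, is satisfiable. By (B), the templates form a task. By (A), $X_{(0,0)}$ is a legal image of class $k$. The assumed algorithm therefore finds $k$.

This solves 3SAT by the self-reduction of [18]. Apply the procedure to the two restrictions of a variable, keep the restriction it selects, and repeat. If both restrictions are satisfiable, either answer will do. Finally, check the resulting assignment. There are at most $n$ calls, each taking time $\exp(O(n^c))$. ∎

### 5.3 Proof of (b)

Let $q=2^\nu$ be the power of 8 in $[n^3,8n^3)$. Let $M\in\mathbb Z_q^{2n\times n}$ and $z\in\mathbb Z_q^n$ be uniform. Draw $e$ from any efficiently samplable law on $\{0,\dots,q^{1/3}-1\}^{2n}$. Learning with Errors [19] asks to distinguish $(M,Mz+e)$ from a uniform pair with constant advantage. After a shift and a negligible truncation, this includes rounded Gaussian errors of standard deviation $\sqrt n$.

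**The system.** Write $Mz=M'z'$, where $z'$ consists of the $n\nu$ bits of $z$. Row $i$ of boxes computes $(M'z'+e)_i$ by binary addition. Its first box holds the $\nu/3$ digits of $e_i$. Box $(i,j)$ holds a copy of $z'_j$, equated to the copy above it. It updates the running sum by
$$x_l^{\rm old}+m_lz'_j+c_l-2c_{l+1}-x_l^{\rm new}=0\qquad(0\le l<\nu).$$
Here $m_l$ is the $l$-th bit of $M'_{ij}$, and the $c_l$ are carries with $c_0=0$. The last box uses fresh carries and has output equations with left sides $x_l+c_l-2c_{l+1}$.

This is a local system with $b=O(n\nu)$ and $p,\Delta=O(\nu)$. Take $t=\lfloor n/(12(\Delta+1))\rfloor$.

For $u\in\mathbb Z_q^{2n}$, let $[u]$ be the right-hand side containing the bits of $u$ at the outputs and zeros elsewhere. Choose $r\in\mathbb Z_q^{2n}$ uniformly. Class $k$ has template $f_{[kr]}$ and images
$$X_{[Mz+e+kr]}.$$
These are legal by (A): in the last box, use the carries from adding $kr$ to $Mz+e$.

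**Separation.** Suppose an integer vector bounded by $C_1$ solves the system with right-hand side $[r]$, apart from at most $n/12$ equations. Multiply the digit equations by $2^l$, sum along each row, and eliminate the copies of $z'$. This gives
$$r=M\hat z+\hat e+\sum_j\phi_jg_j\pmod q,\qquad|\hat e|\le C_1q^{1/3}.$$
Here $\phi_j$ is the defect in equation $j$, and the vectors $g_j$ depend only on $M$. For large $n$ there are fewer than $q$ equations. So the number of such $r$ is at most
$$q^n\,(3C_1q^{1/3})^{2n}\,(q^2)^{n/12}=(3C_1)^{2n}q^{11n/6}=o(q^{2n}).$$
By (B), the templates form a task with probability $1-o(1)$.

**The distinguisher.** Given $(M,u)$, choose $r$ and a uniform bit $k$. Run the learner on the templates, generating its samples with uniform labels and fresh $z,e$. Test it on $X_{[u+kr]}$, and accept if it answers $k$.

If $u=Mz+e$, the acceptance probability is at least $0.51-o(1)$. If $u$ is uniform, the learner's input is independent of $k$, so the acceptance probability is $1/2$. ∎

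### 5.4 Proof of (c)

Take a language in $\mathrm{NP}\cap\mathrm{coNP}$. For each input length there is a polynomial-size 3CNF formula $\Phi(u,k,x)$ such that $(u,k)$ extends to a satisfying assignment exactly when $k$ is the membership bit of $u$.

Put $r=\max(3,C_1)$. For each set $S$ of at most $r(C_1+1)$ variables, create a block $\mu_S$. Its alphabet consists of the assignments to $S$ that satisfy all clauses inside $S$. Use three kinds of equations:

- consistency equations, saying that $\mu_S$ is the marginal of $\mu_{S'}$ whenever $S\subset S'$;
- an equation with left side $\mu_S(a)$, for each set $S$ of $u$-variables and each $a$;
- one equation with left side $\mu_{\{k\}}(1)$.

Let $e_*$ be the unit right-hand side for the last equation. Let $y(u)$ have entries $\mathbf 1\{u|_S=a\}$ in the equations of the second kind and zeros elsewhere. If $k$ is the membership bit of $u$, the point masses of a satisfying assignment solve $Hz=y(u)+ke_*$.

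**Claim.** The system $Hz=-e_*$ has no integer solution with $|z|\le C_1$.

Suppose it has one. The number of atoms of $\mu_S$ is nondecreasing in $S$ and at most $C_1$. Start with $S=\emptyset$, and add at most $r$ variables whenever this increases the number of atoms. After at most $C_1$ steps, no such addition increases it.

For $|T|\le r$, each atom of $\mu_S$ then extends to exactly one atom of $\mu_{S\cup T}$, with the same weight, and there are no other atoms. These extensions agree by consistency of the marginals. They define at most $C_1$ global assignments $a^i$, with weights $\nu_i$, such that
$$\mu_T=\sum_i\nu_i\,\delta_{a^i|_T}\qquad(|T|\le r).$$
Each $a^i$ satisfies $\Phi$, since every clause lies in some $S\cup T$.

Choose a set $T$ of at most $C_1$ of the $u$-variables that distinguishes the different $u$-parts of the $a^i$. Since $\mu_T=0$, the weights belonging to each $u$-part sum to zero. The bit $k$ is determined by $u$. Hence $\mu_{\{k\}}(1)=0$, whereas the system requires $-1$. This proves the claim.

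Let $n_0$ be the number of unknowns and equations. Put $n_0^{30}$ disjoint copies of the system in one box, and take $t=\lfloor n_0^{30}/(\Delta+1)\rfloor$. Then $N^{0.9}\le t\le N$ for large $n_0$. Repeat each right-hand side in every copy.

By the claim and (B), the templates with right-hand sides $0$ and $-e_*$ form a task. By (A), $X_{y(u)}$ is a legal image whose class is the membership bit of $u$. This image is computable from $u$ in polynomial time, and the templates depend only on the input length. Composing with the assumed circuit puts the language in $\mathrm{P/poly}$. ∎
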